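\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\vare}{\varepsilon}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
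\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\as}{\stackrel{\mathrm{a.s.}}{\longrightarrow}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\begin{center}
{\bfseries\Large Asymptotic properties of the maximum likelihood estimator\\[2mm]
for both drift parameters of a CIR process\\[2mm]
driven by an arbitrary subordinator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the joint maximum likelihood estimator (MLE) of the drift parameters $(a,b)$ of a continuously observed Cox--Ingersoll--Ross (CIR) process with jumps. The jumps come from an arbitrary non-zero subordinator, and we impose neither a moment condition nor the Feller condition. The MLE of the growth rate $b$ is always strongly consistent. The MLE of $a$ is strongly consistent exactly when an explicit integral test holds, and otherwise no consistent estimator of $a$ exists. We describe the asymptotic behaviour of the MLE in the subcritical, critical and supercritical cases. On the subcritical Feller boundary we give a necessary and sufficient condition for asymptotic normality, and we find a family of limit laws, governed by the small jumps, that joins the half-normal law to the normal law.
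\end{abstract}

\section{Introduction}

Square-root processes with upward jumps are used to model interest rates, default intensities and population sizes. A well-known example is the basic affine jump-diffusion of Duffie and G\^arleanu \cite{DG}. This paper concerns the jump-type CIR process
\begin{equation}\label{SDE}
 \dd Y_t=(a-bY_t)\,\dd t+\sigma\sqrt{Y_t}\,\dd W_t+\dd J_t,\qquad Y_0=y_0>0,
\end{equation}
where $a\ge0$, $b\in\RR$, $\sigma>0$, $W$ is a standard Wiener process, and $J$ is an independent driftless subordinator with L\'evy measure $m\ne0$. We assume nothing about $m$ beyond $\int_0^\infty(1\wedge z)\,m(\dd z)<\infty$. Put
\[
 c:=\frac{\sigma^2}{2},\qquad \mu:=a+\int_0^\infty z\,m(\dd z)\in(0,\infty],\qquad
 \Phi_0(\lambda):=\int_0^\infty(1-\ee^{-\lambda z})\,m(\dd z).
\]
The process is called subcritical, critical or supercritical according as $b>0$, $b=0$ or $b<0$. We estimate $(a,b)$ from $(Y_t)_{t\in[0,T]}$. The information about $a$ and about $b$ is carried, respectively, by
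\[
 A_T:=\int_0^T\frac{\dd t}{Y_t}\qquad\text{and}\qquad B_T:=\int_0^TY_t\,\dd t.
\]

For the diffusion case $m=0$, the joint MLE was analysed by Overbeck \cite{Ove} and by Ben Alaya and Kebaier \cite{BK1,BK2}. Following Mai's work \cite{Mai} on the ergodic case, Barczy, Ben Alaya, Kebaier and Pap \cite{BBKP} found the limit laws of the MLE of $b$ in all three cases, assuming that $a$ is known and $\mu<\infty$. They left the joint MLE open, the obstacle being the behaviour of $A_T$. Under the same two assumptions, Ben Alaya, Kebaier, Pap and Tran \cite{BKPT} established local asymptotic properties for $b$, and they also record the behaviour of $A_T$ as an open problem. Jin, Kremer and R\"udiger \cite{JKR} proved an ergodic theorem for $b>0$ under the condition
\begin{equation}\label{LOG}
 \int_1^\infty\log z\,m(\dd z)<\infty .
\end{equation}
For a stable CIR process with known $a$, strong consistency of the MLE of $b$ in all three cases is proved in \cite{BBKP2}. The general theory of Gloter, Loukianova and Mai \cite{GLM} requires ergodicity, moments and a non-degenerate diffusion coefficient.

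We treat the joint problem for all $a$, $b$ and $m\neq0$. The decisive condition is
\begin{equation}\label{C}\tag{C}
 b=0\ \text{ and }\ \int_0^1\frac{\dd v}{\Phi_0(v)}=\infty,
 \qquad\text{or}\qquad
 b>0\ \text{ and }\ \int_0^1\exp\Bigl\{-\frac1b\int_v^1\frac{\Phi_0(u)}{u}\,\dd u\Bigr\}\frac{\dd v}{v}=\infty .
\end{equation}
It does not involve $a$. It holds if $b>0$ and \eqref{LOG} holds, and also if $b=0$ and $\mu<\infty$. If $b=0$ and $m((z,\infty))\asymp z^{-p}$ at infinity, it holds exactly when $p\ge1$. If $b>0$ and $m((z,\infty))=\vartheta/\log z$ for large $z$, it holds exactly when $\vartheta\le b$.

Section \ref{Prel} collects path properties of $Y$. We rely there on the recurrence and polarity criteria of Duhalde, Foucart and Ma \cite{DFM}, whose device of writing test functions as Laplace transforms we also use later. Section \ref{Int} determines the growth of $A_T$ and $B_T$. In Section \ref{MLE} we construct the MLE and settle its consistency. Sections \ref{Sub}, \ref{Crit} and \ref{Sup} contain the limit laws in the three cases. An appendix provides the martingale limit theorems.

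The new results are as follows.
\begin{itemize}
\item With $a$ known, the MLE of $b$ is strongly consistent for every subordinator. With random scaling it is asymptotically standard normal unless $b=0$ and $\mu<\infty$ (Theorem \ref{Thm_b}). Thus the non-normal critical limit of \cite{BBKP} disappears as soon as the mean is infinite.
\item The joint MLE of $b$ is always strongly consistent. That of $a$ is strongly consistent if and only if \eqref{C} holds, and no other estimator can do better (Theorem \ref{Thm_cons}).
\item For $b>0$ we characterize asymptotic normality of the joint MLE, including the null recurrent case (Theorem \ref{Thm_sub}). On the boundary $a=\sigma^2/2$ the small jumps can produce any rate between $\sqrt T$ and $T$, with explicit limit laws (Theorem \ref{Thm_bdry} and Example \ref{Ex}).
\item We obtain the joint limit laws in all critical and supercritical cases (Theorems \ref{Thm_crit} and \ref{Thm_sup}).
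\end{itemize}
Our main tool is a bound on the variance of $\int_0^T(1+Y_t)^{-1}\dd t$ given the jumps, which replaces the unknown Laplace transform of $A_T$. The special case $b>0$, $a>c$, $\mu<\infty$ of Theorem \ref{Thm_sub} is a routine consequence of \cite{JKR}, and Proposition \ref{Pro_L}(iii) is the analogue of a result of Wei and Winnicki \cite{WW} for Galton--Watson processes with immigration. One point is left incomplete. On the subcritical boundary, when the function $\ell$ in \eqref{ell} is not regularly varying, we obtain the exact order of $A_T$, tightness and the failure of asymptotic normality, but no closed form for the limit points.

\section{Preliminaries}\label{Prel}

The letter $C$ denotes positive finite constants that may change from line to line and, in almost sure statements, may be random. Positive random variables are called \emph{tight in $(0,\infty)$} if they and their reciprocals are bounded in probability as $T\to\infty$. The variables $Z$ and $Z'$ are standard normal and independent of each other and of everything else. Let $(\cF_t)$ be the usual filtration of $(W,J)$, and let $(\cG_t)$ be its enlargement by $\sigma(J)$. The process $W$ is a Wiener process in both. Set
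\begin{gather*}
 \Psi(\lambda):=c\lambda^2+b\lambda,\qquad \Phi(\lambda):=a\lambda+\Phi_0(\lambda),\qquad K_t:=at+J_t,\qquad e_b(t):=\int_0^t\ee^{-bs}\dd s,\\
 f(y):=\frac1{1+y},\qquad L_T:=\int_0^Tf(Y_t)\,\dd t,\qquad \Lambda_T:=\int_0^T\ee^{-Y_t}\dd t,\\
 M_T:=\int_0^TY_t^{-1/2}\dd W_t,\qquad N_T:=\int_0^TY_t^{1/2}\dd W_t,\qquad \varrho_T:=\frac{T}{\sqrt{A_TB_T}}\le1,
\end{gather*}
where $M_T$ and $\varrho_T$ are considered only before $Y$ reaches zero. For $b\ge0$ let $G(\lambda):=\int_1^\lambda\Phi(u)/\Psi(u)\,\dd u$. Note that $\Phi(\lambda)/\lambda$ decreases from $\mu$ to $a$.

Equation \eqref{SDE} has a pathwise unique non-negative strong solution. This is \cite[Proposition 2.1]{BBKP} when $\mu<\infty$, and in general the jumps larger than $1$ can be added one at a time. The solution is a branching process with immigration. Its generator $\cL$ maps $\ee^{-\lambda y}$ to $(y\Psi(\lambda)-\Phi(\lambda))\ee^{-\lambda y}$, and
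\begin{equation}\label{LT}
 \EE_y\ee^{-\lambda Y_t}=\exp\Bigl\{-yv_t(\lambda)-\int_0^t\Phi(v_s(\lambda))\,\dd s\Bigr\},\qquad
 v_t(\lambda):=\frac{\lambda\ee^{-bt}}{1+c\lambda e_b(t)},
\end{equation}
where $\partial_tv_t=-\Psi(v_t)$.

We need a conditional version of \eqref{LT}. For $x\ge0$ let $J^x$ be the sum of the jumps of $J$ larger than $x$, let $\cH^x:=\sigma(J^x)$, and let $\Phi^x(\lambda):=a\lambda+\int_{(0,x]}(1-\ee^{-\lambda z})\,m(\dd z)$. For $s\le t$, writing $v_u=v_u(\lambda)$, put
\begin{equation}\label{Pi}
 \Pi_s^{t,\lambda}:=\exp\Bigl\{-Y_sv_{t-s}-\int_0^{t-s}\Phi^x(v_u)\,\dd u-\int_{(s,t]}v_{t-u}\,\dd J_u^x\Bigr\}.
\end{equation}
If $\widetilde n$ is the compensated jump measure of $J$, It\^o's formula in the filtration $(\cH^x\vee\cF_s)$ gives
\begin{equation}\label{dPi}
 \dd\Pi_s^{t,\lambda}=-\Pi_{s-}^{t,\lambda}\Bigl(\sigma v_{t-s}\sqrt{Y_s}\,\dd W_s+\int_{(0,x]}(1-\ee^{-zv_{t-s}})\,\widetilde n(\dd s,\dd z)\Bigr).
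\end{equation}
So $\Pi^{t,\lambda}$ is a bounded martingale with terminal value $\ee^{-\lambda Y_t}$.

Let $\tau:=\inf\{t:Y_t=0\}$ and $\Omega_*:=\{\tau=\infty\}$. When $\PP(\Omega_*)>0$, we write $\PP_*:=\PP(\,\cdot\mid\Omega_*)$. The process $Y$ is bounded away from zero on compact subintervals of $[0,\tau)$. The next statement is the specialization to \eqref{SDE} of \cite[Theorem 2 and Sections 2, 4 and 5]{DFM}.

\begin{Pro}\label{Pro_DFM}
If $b<0$, or if $b\ge0$ and $\int_0^1\ee^{G(v)}/\Psi(v)\,\dd v<\infty$, then $Y$ is transient: $Y_t\as\infty$, and $\PP(\Omega_*)>0$. Otherwise $Y$ is recurrent: $\liminf Y_t=0$ and $\limsup Y_t=\infty$ a.s. If $a\ge c$, then $\tau=\infty$ a.s. If $a<c$ and $Y$ is recurrent, then $\tau<\infty$ a.s.
\end{Pro}

For $b>0$ the function $\Phi(u)/\Psi(u)-\Phi_0(u)/(bu)$ is bounded on $(0,1]$, so recurrence is equivalent to \eqref{C}. Also $\lambda G'(\lambda)\to0$ as $\lambda\downarrow0$, so $\ee^{-G}$ is integrable at zero. For $b=0$ we have $\lambda G'(\lambda)\uparrow\mu/c$ as $\lambda\downarrow0$, so $Y$ is transient exactly when $\mu>c$. If $b=0$ and $\mu\le c$, then $a<c$ because $m\ne0$, and hence $\tau<\infty$ a.s.

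The next lemma is a standard regeneration argument; for the tightness compare Chen \cite{Chen}.

\begin{Lem}\label{Lem_ratio}
Let $b>0$ and $a\ge c$, and assume \eqref{C}. There is a measure $\pi$ on $(0,\infty)$ with Laplace transform $\ee^{-G}$ such that, for every locally bounded Borel function $g:(0,\infty)\to[0,\infty)$,
\[
 \frac1{\Lambda_T}\int_0^Tg(Y_t)\,\dd t\as\pi(g)\in[0,\infty].
\]
We have $\pi(f)<\infty$ and $\pi((0,y])\le Cy$ for $y\le1$. Moreover, $\Lambda_T/\EE\Lambda_T$ is tight in $(0,\infty)$. Under \eqref{LOG}, both $\Lambda_T/T$ (a.s.) and $\EE\Lambda_T/T$ tend to $\ee^{G(0)}>0$.
\end{Lem}

\begin{proof}
Let $\eta_0$ be the hitting time of $1$ and $\eta_{n+1}:=\inf\{t\ge\eta_n+1:Y_t=1\}$. These times are finite, since $Y$ is recurrent and has no negative jumps, and they cut the path into i.i.d.\ cycles. Let $\pi'$ be the expected occupation measure of a cycle.

The law of $Y_1$ has unbounded support and, by \eqref{LT}, charges every neighbourhood of zero. So $\PP_y(Y_1>1>Y_2)$ is positive, and by the Feller property it is bounded below for bounded $y$. On this event the current cycle ends within two time units. Hence $\pi'$ is finite on bounded sets. The function $(y\Psi(\lambda)-\Phi(\lambda))\ee^{-\lambda y}$ is positive for large $y$, so Dynkin's formula over a cycle and monotone convergence show that it is $\pi'$-integrable with integral zero. Thus the Laplace transform $\widehat\pi$ of $\pi'$ is finite and satisfies $\Psi\widehat\pi'+\Phi\widehat\pi=0$, that is, $\widehat\pi=C\ee^{-G}$. The ratio limit now follows from the strong law of large numbers.

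Next, $\pi(f)=\int_0^\infty\ee^{-\lambda-G(\lambda)}\dd\lambda<\infty$, and $\pi((0,y])\le\ee^{1-G(1/y)}\le Cy$ because $a\ge c$. Under \eqref{LOG} we have $G(0)>-\infty$, and taking $g=1$ gives the last assertion.

Finally, let $\xi_1,\xi_2,\dots$ be the cycle lengths, $n(T):=\max\{k:\xi_1+\dots+\xi_k\le T\}$ and $\nu_T:=T/\EE(\xi_1\wedge T)$. Wald's identity and Markov's inequality, applied to the $\xi_i\wedge T$, give $\EE n(T)+1\le2\nu_T$ and $\PP(n(T)<k)\le k/\nu_T$. By \eqref{LT}, $\EE\Lambda_T\le\ee\,\EE_1\Lambda_T\le C\nu_T$. On the other hand $\Lambda_T\ge n(T/2)/C$ eventually, and $\nu_{T/2}\ge\nu_T/2\to\infty$. This bounds $\EE\Lambda_T/\Lambda_T$ in probability, and $\Lambda_T/\EE\Lambda_T$ has mean one.
\end{proof}

\section{Growth of $\int_0^TY_t\,\dd t$ and $\int_0^TY_t^{-1}\,\dd t$}\label{Int}

We shall use twice the following observation. Suppose that $U_T$ is non-decreasing, that $\EE(U_T\mid\cH)$ is continuous and tends to infinity, and that $\Var(U_T\mid\cH)\le C\EE(U_T\mid\cH)$. Then
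\begin{equation}\label{BC}
 U_T/\EE(U_T\mid\cH)\as1.
\end{equation}
Indeed, apply Chebyshev's inequality and the Borel--Cantelli lemma at the $\cH$-measurable times at which the conditional mean equals $n^2$, and interpolate by monotonicity.

\begin{Pro}\label{Pro_B}
We have $B_\infty=\infty$ a.s. Put $\beta_T:=\EE(B_T\mid J)=y_0e_b(T)+\int_0^Te_b(T-s)\,\dd K_s$.
\begin{enumerate}
\item[(i)] If $b>0$, then $B_T/\beta_T\as1$ and $\beta_T/T\as\mu/b$.
\item[(ii)] If $b=0$ and $\mu=\infty$, then $B_T/\beta_T\stoch1$ and $\beta_T/T^2\as\infty$.
\item[(iii)] If $b<0$, then $\liminf\ee^{bt}Y_t>0$ a.s., and $B_T/\beta_T$ has an a.s.\ limit in $(0,\infty)$. Under \eqref{LOG}, $\ee^{bt}Y_t\as V\in(0,\infty)$ and $\ee^{bT}B_T\as-V/b$.
\end{enumerate}
\end{Pro}

\begin{proof}
On $\{B_\infty<\infty\}$ the martingale $N$ converges, so $Y_t=y_0+K_t-bB_t+\sigma N_t\to\infty$, a contradiction. Next, write
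\[
 \ee^{bt}Y_t=X_t+U_t,\qquad X_t:=y_0+\int_0^t\ee^{bs}\dd K_s,\qquad U_t:=\sigma\int_0^t\ee^{bs}\sqrt{Y_s}\,\dd W_s.
\]
By Fatou's lemma $\EE(\ee^{bt}Y_t\mid J)\le X_t$. So, given $J$, the process $U$ is a square integrable martingale, and equality holds. Integrating by parts, $B_T-\beta_T=\sigma\int_0^Te_b(T-s)\sqrt{Y_s}\,\dd W_s$, whence
\[
 \Var(B_T\mid J)\le\sigma^2e_b(T)^2\beta_T.
\]
Recall that $K_T/T\as\mu$. If $b>0$, then $e_b(n)K_{T-n}\le\beta_T\le(y_0+K_T)/b$ for $n\le T$, and (i) follows from \eqref{BC}. If $b=0$, then $\beta_T\ge TK_{T/2}/2$, and (ii) follows from Chebyshev's inequality.

Let $b<0$. Given $J$, the martingale $\int(1+X_s)^{-1}\dd U_s$ has expected bracket at most $\sigma^2/|b|$, so it converges. On $\{X_\infty=\infty\}$, Kronecker's lemma gives $U_t/X_t\to0$. On $\{X_\infty<\infty\}$, the martingale $U$ converges, so $\ee^{bt}Y_t$ has a finite limit $V$. There, by \eqref{Pi} with $x=0$,
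\[
 \EE(\ee^{-\lambda V}\mid J)\le\exp\Bigl\{-\int_0^\infty\frac{\lambda\ee^{bs}}{1+c\lambda\ee^{bs}/|b|}\,\dd K_s\Bigr\}\longrightarrow\ee^{-|b|K_\infty/c}=0\qquad(\lambda\to\infty),
\]
so $V>0$. In both cases $Y_t/\EE(Y_t\mid J)$ has a limit in $(0,\infty)$, and $B_T/\beta_T$ has the same limit. Under \eqref{LOG} we have $\int_0^\infty\Phi(\lambda\ee^{bs})\,\dd s\to0$ as $\lambda\downarrow0$, so $X_\infty<\infty$ a.s.
\end{proof}

\begin{Pro}\label{Pro_L}
Suppose that $b>0$, or that $b=0$ and $\mu>c$.
\begin{enumerate}
\item[(i)] If \eqref{C} holds, then $L_\infty=\infty$ a.s. Otherwise $L_\infty<\infty$ a.s.
\item[(ii)] If \eqref{C} holds, there are $\sigma(J)$-measurable variables $\alpha_T$ with $L_T/\alpha_T\as1$.
\item[(iii)] If $b=0$ and $\mu<\infty$, then $L_T/\log T\stoch1/(\mu-c)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $I(v):=\int_v^\infty\exp\{-\lambda-\int_v^\lambda\Phi/\Psi\}\,\dd\lambda\le\ee^{-v}$. We first show that, for $b=0$ and small $v$,
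\begin{equation}\label{Ibound}
 C^{-1}v^2/\Phi(v)\le I(v)\le Cv^2/\Phi(v).
\end{equation}
As $\Phi/\Psi$ is decreasing, $I(v)\ge\ee^{-v}/(1+\Phi(v)/\Psi(v))$, which gives the lower bound. For the upper bound choose $\nu>1$ and $v_0>0$ with $\Phi(u)\ge\nu cu$ on $(0,v_0]$, and let $v\le v_0/2$. Then
\[
 \int_v^\lambda\frac\Phi\Psi\ge\frac{\Phi(v)(\lambda-v)}{4cv^2}\quad(\lambda\le2v),\qquad
 \int_v^\lambda\frac\Phi\Psi\ge\frac{\Phi(v)}{4cv}+\nu\log\frac{\lambda\wedge v_0}{2v}\quad(\lambda\ge2v).
\]
Hence $I(v)\le4cv^2/\Phi(v)+Cv\ee^{-\Phi(v)/(4cv)}\le Cv^2/\Phi(v)$.

(i) Use $f(y)=\int_0^\infty\ee^{-\lambda-\lambda y}\dd\lambda$ and \eqref{LT}, and replace the time variable by $v=v_t(\lambda)$. This gives
\[
 \EE_yL_\infty=\int_0^\infty\ee^{-yv}\frac{I(v)}{\Psi(v)}\,\dd v .
\]
For $b>0$ we have $I(v)\sim C\ee^{G(v)}$ as $v\downarrow0$. For $b=0$ we have \eqref{Ibound}, and $\Phi_0\le\Phi\le C\Phi_0$ on $(0,1]$. So the expectation is infinite exactly under \eqref{C}.

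Assume \eqref{C}. Since $\sup_\lambda v_t(\lambda)\to0$ as $t\to\infty$, \eqref{LT} yields $\EE_yL_T/\EE_0L_T\to1$. It also yields $\EE_yL_T\le\EE_0L_T$, so that $\EE_yL_T^2\le2\EE_yL_T\EE_0L_T$ by the Markov property. The Paley--Zygmund inequality now gives $\PP_y(L_\infty=\infty)\ge1/8$ for every $y$. By L\'evy's zero-one law this probability equals one.

(ii) Take $x=0$ if $b>0$. If $b=0$, take $x$ with $a+\int_{(0,x]}z\,m(\dd z)>c$. Put $\alpha_T:=\EE(L_T\mid\cH^x)$. By (i), $\alpha_T\as\infty$. By \eqref{dPi}, the conditional covariance of $\ee^{-\lambda Y_t}$ and $\ee^{-\lambda'Y_{t'}}$ is at most
\[
 \EE\Bigl(\int_0^{t\wedge t'}\Pi_s^{t,\lambda}v_{t-s}(\lambda)\,\Pi_s^{t',\lambda'}v_{t'-s}(\lambda')\Bigl(\sigma^2Y_s+\int_{(0,x]}z^2m(\dd z)\Bigr)\dd s\Bigm|\cH^x\Bigr).
\]
Integrate this against $\ee^{-\lambda-\lambda'}\dd\lambda\,\dd\lambda'\,\dd t\,\dd t'$, and bound the factor of \eqref{Pi} containing $J^x$ by one. The same change of variable as before gives
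\[
 \Var(L_T\mid\cH^x)\le C\EE\Bigl(\int_0^T(1+Y_s)\,u(Y_s)^2\,\dd s\Bigm|\cH^x\Bigr),\qquad
 u(y):=\int_0^\infty\ee^{-yv}\,\frac{vI^x(v)}{\Psi(v)}\,\dd v,
\]
where $I^x$ is defined like $I$ with $\Phi^x$ in place of $\Phi$. We have $vI^x(v)/\Psi(v)\le C\ee^{-v}$. This is clear if $b>0$ or if $v$ is bounded away from zero, and otherwise it follows from \eqref{Ibound} applied to $\Phi^x$. Hence $u\le Cf$ and
\[
 \Var(L_T\mid\cH^x)\le C\alpha_T .
\]
Now apply \eqref{BC}.

(iii) For $g(y)=\log(1+y)$, the function $(1+y)\cL g(y)$ is bounded and tends to $\mu-c$ as $y\to\infty$. The martingale $g(Y_T)-g(y_0)-\int_0^T\cL g(Y_t)\,\dd t$ has predictable bracket at most $CL_T$, because $\log^2(1+z)\le z$. As $Y_t\to\infty$ and $L_\infty=\infty$, the strong law for martingales gives $\log Y_T/L_T\as\mu-c$. By \cite[Theorem 6.1]{BBKP}, $Y_T/T$ converges in law to a positive variable, so $\log Y_T/\log T\stoch1$.
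\end{proof}

\begin{Cor}\label{Cor_A}
Almost surely on $\Omega_*$, $A_\infty=\infty$ if \eqref{C} holds, and $A_\infty<\infty$ otherwise.
\end{Cor}

\begin{proof}
The case $b<0$ follows from Proposition \ref{Pro_B}(iii), and $\Omega_*$ is null if $b=0$ and $\mu\le c$. In the other cases use Proposition \ref{Pro_L}(i) and $A_T\ge L_T$. If \eqref{C} fails, then $Y$ is transient, so $\inf_tY_t>0$ and $A_T\le CL_T$ on $\Omega_*$.
\end{proof}

The last lemma of this section controls the interaction between the two parameters. For $b>0$ and under \eqref{LOG}, put
\[
 \iota:=\int_0^\infty\exp\Bigl\{-\int_0^\lambda\frac{\Phi(u)}{\Psi(u)}\,\dd u\Bigr\}\dd\lambda\in(0,\infty].
\]

\begin{Lem}\label{Lem_corr}
Almost surely on $\Omega_*$,
\[
 \limsup_{T\to\infty}\frac T{B_T}<\infty,\qquad\frac{TN_T}{A_TB_T}\to0,\qquad\varrho_T\to\varrho\in[0,1),
\]
where $\varrho=(\iota\mu/b)^{-1/2}$ if $b>0$ and $\mu<\infty$, and $\varrho=0$ otherwise.
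\end{Lem}

\begin{proof}
By Theorem \ref{Thm_LIL}, $\sup_{t\le T}|N_t|\le2\sqrt{B_T\log\log B_T}$ eventually. Along the times $T$ with $B_T>T^3$, the quantities $T/B_T$, $TN_T/(A_TB_T)$ and $\varrho_T$ therefore tend to zero. This settles the case $b<0$. From now on we consider only large $T$ with $B_T\le T^3$. For these,
\begin{equation}\label{cross}
 \frac{T|N_T|}{A_TB_T}\le C\varrho_T\sqrt{\frac{\log\log T}{A_T}}.
\end{equation}

\emph{The case $b>0$.} Since $v_s(1)\le\ee^{-bs}$ and $\Phi(0+)=0$, \eqref{LT} gives
\[
 \EE(\ee^{-Y_{t+j}}\mid\cF_t)\ge C^{-1}\ee^{-bj/10}\exp\{-\ee^{-bj}Y_t\}.
\]
Let $\Delta_{n,j}:=\int_0^{2^n}(\ee^{-Y_{t+j}}-\EE(\ee^{-Y_{t+j}}\mid\cF_t))\,\dd t$. The integrand is uncorrelated at lags larger than $j$, so $\EE\Delta_{n,j}^2\le j2^{n+1}$. By the Borel--Cantelli lemma, $|\Delta_{n,j}|\le2^{2n/3}$ for all large $n$ and all positive integers $j\le n^2$. For $2^{n+1}\le T<2^{n+2}$ take $R:=1+B_T/T$ and $j:=\lceil b^{-1}\log R\rceil\le n^2$. By Jensen's inequality, the average of $\exp\{-\ee^{-bj}Y_t\}$ over $[0,2^n]$ is at least $\ee^{-4}$. As $R\le2T^2$, we obtain
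\[
 A_T\ge\Lambda_T\ge C^{-1}TR^{-1/10}-T^{2/3}\ge C^{-1}TR^{-1/10}\ge\sqrt T.
\]
So \eqref{cross} tends to zero. Recall that $B_T/T\to\mu/b$. If $\mu=\infty$, then $\varrho_T^{-2}\ge C^{-1}(R-1)R^{-1/10}\to\infty$. If $\mu<\infty$, then $\Omega_*$ is null unless $a\ge c$, and in that case $A_T/T\to\iota$ by Lemma \ref{Lem_ratio}. The numbers $\mu/b$ and $\iota$ are the means of $y$ and $1/y$ under the non-degenerate law $\pi/\pi(1)$, so $\iota\mu/b>1$.

\emph{The case $b=0$.} The function $\varphi(x):=x\Phi(1/x)$ is positive and non-decreasing, and
\[
 \PP\bigl(K_t\le t\varphi(x)/2\bigr)\le\ee^{t\varphi(x)/(2x)}\EE\ee^{-K_t/x}=\ee^{-t\varphi(x)/(2x)}.
\]
With $t=2^n$ and $x=2\sqrt t$, the Borel--Cantelli lemma gives $K_{T/2}\ge T\varphi(\sqrt T)/8$ eventually. By \eqref{SDE}, $B_T\ge\frac T2(K_{T/2}-\sigma\sup_{t\le T}|N_t|)$. So either $B_T\ge TK_{T/2}/4$ or $K_{T/2}\le C\sqrt{B_T\log\log T}$. In both cases
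\begin{equation}\label{Blow}
 B_T\ge\frac{T^2\varphi(\sqrt T)}{C\log\log T}.
\end{equation}
Next, \eqref{LT} gives $\PP(Y_t\ge y)\le2(1-\EE\ee^{-Y_t/y})\le2(y_0+t\varphi(y))/y$. Let $T_n:=\exp(2^n)$, $x_n:=2^{n/8}$ and $\varphi_n:=\varphi(\sqrt{T_n})$. If $\varphi_n\le2^n$ and $n$ is large, then $\PP(Y_t\ge x_n\varphi_nt)\le C/x_n$ for $1\le t\le T_n^{1/4}$. By Markov's inequality, outside an event of probability $C/x_n$, the times with $Y_t<x_n\varphi_nt$ carry at least half of the mass of $\dd t/t$ on $[1,T_n^{1/4}]$. Then $A_{T_n}\ge2^n/(8x_n\varphi_n)$. If $\varphi_n>2^n$, this last bound is trivial for large $n$. By the Borel--Cantelli lemma and monotonicity, eventually
\[
 A_T\ge\frac{(\log T)^{7/8}}{C\varphi(\sqrt T)}.
\]
Together with \eqref{Blow}, this gives $\varrho_T\le(\log T)^{-1/4}$. All three assertions now follow from \eqref{cross} and \eqref{Blow}.
\end{proof}

\section{Existence, uniqueness and consistency of the MLE}\label{MLE}

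Let $\PP_{a,b}$ be the law of $Y$. The parameter $\sigma$ is determined by the quadratic variation of the path and is regarded as known. For $T<\tau$, It\^o's formula gives the statistics
\begin{equation}\label{pq}
\begin{aligned}
 p_T&:=\log\frac{Y_T}{y_0}+cA_T-\sum_{t\le T}\log\frac{Y_t}{Y_{t-}}=aA_T-bT+\sigma M_T,\\
 q_T&:=Y_T-y_0-\sum_{t\le T}\Delta Y_t=aT-bB_T+\sigma N_T .
\end{aligned}
\end{equation}
The second identity holds for all $T$. When $a$ is known, the MLE of $b$ is $\tb_T:=(aT-q_T)/B_T$, see \cite[Proposition 4.2]{BBKP}.

\begin{Pro}\label{Pro_MLE}
Almost surely on $\{T<\tau\}$, the likelihood has the unique maximizer in $\RR^2$
\[
 \ha_T=\frac{B_Tp_T-Tq_T}{A_TB_T-T^2},\qquad\hb_T=\frac{Tp_T-A_Tq_T}{A_TB_T-T^2},
\]
and
\begin{equation}\label{err}
 \ha_T-a=\frac{\sigma}{1-\varrho_T^2}\Bigl(\frac{M_T}{A_T}-\frac{TN_T}{A_TB_T}\Bigr),\qquad
 \hb_T-b=\frac{\sigma}{1-\varrho_T^2}\Bigl(\frac{TM_T}{A_TB_T}-\frac{N_T}{B_T}\Bigr).
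\end{equation}
Almost surely on $\{\tau<\infty\}$, $\ha_t\to a$ as $t\uparrow\tau$.
\end{Pro}

\begin{proof}
Let $\tau_n:=\inf\{t:Y_t\le1/n\text{ or }A_t\ge n\}$. Apply Girsanov's theorem in $(\cG_t)$, which leaves the law of $J$ unchanged, and use uniqueness for \eqref{SDE}. With $a'=a+\sigma h$ and $b'=b+\sigma h'$, the density process of $\PP_{a',b'}$ with respect to $\PP_{a,b}$ is
\begin{equation}\label{LR}
 \exp\Bigl\{hM_t-h'N_t-\tfrac12\bigl(h^2A_t-2hh't+h'^2B_t\bigr)\Bigr\}
\end{equation}
up to time $\tau_n\wedge\inf\{t:B_t\ge n\}$. If $h'=0$, it is valid up to time $\tau_n$, even when $\tau_n=\infty$. In both cases Novikov's condition holds because the bracket is bounded. Letting $n\to\infty$, we see that \eqref{LR} at $t=T$ is the likelihood ratio on $\{T<\tau\}$. The path is not constant on $[0,T]$, so $A_TB_T>T^2$ and the exponent is strictly concave. Maximizing it and using \eqref{pq} gives the formulas.

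By \eqref{pq}, $\log(Y_t/y_0)\ge(a-c)A_t-bt+\sigma M_t$. If $\tau$ and $A_\tau$ were both finite, the right side would stay bounded as $t\uparrow\tau$, while the left side tends to $-\infty$. So $A_\tau=\infty$ on $\{\tau<\infty\}$, and $\ha_t\to a$ by \eqref{err} and Theorem \ref{Thm_LIL}.
\end{proof}

A path that reaches zero thus reveals $a$ exactly. In the spirit of Overbeck \cite{Ove}, for $T\ge\tau$ we set $\ha_T:=\lim_{t\uparrow\tau}\ha_t=a$ and $\hb_T:=\tb_T$. The estimator is now defined for all parameter values, and it does not involve $m$.

\begin{Thm}\label{Thm_b}
For all $a$, $b$ and $m\ne0$, we have $\tb_T\as b$. Unless $b=0$ and $\mu<\infty$,
\[
 \sigma^{-1}\sqrt{B_T}\,(\tb_T-b)\distr Z\qquad\text{stably}.
\]
\end{Thm}

\begin{proof}
We have $\tb_T-b=-\sigma N_T/B_T$ and $B_\infty=\infty$, so Theorem \ref{Thm_LIL} gives consistency. Since $\beta_T$ is $\cG_0$-measurable, Lemma \ref{Lem_CLT} applies to the integrand $\sqrt{Y_t/\beta_T}$. By Proposition \ref{Pro_B}, it yields the second assertion.
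\end{proof}

This proof, and that of Proposition \ref{Pro_B}, also work for $y_0=0$. The limit in the excluded case is given in \cite[Theorem 6.3]{BBKP}.

\begin{Thm}\label{Thm_cons}
For all $a$, $b$ and $m\ne0$, we have $\hb_T\as b$. Moreover, $\ha_T\as a$ if and only if \eqref{C} holds. If \eqref{C} fails, then
\[
 \ha_T-a\to\sigma M_\infty/A_\infty\quad\text{a.s.\ on }\Omega_*,
\]
this limit is non-zero with positive probability, and no estimator of $a$ is weakly consistent under both $\PP_{a,b}$ and $\PP_{a',b}$ for any $a'\ne a$.
\end{Thm}

\begin{proof}
On $\{\tau<\infty\}$ use Theorem \ref{Thm_b}. On $\Omega_*$, Corollary \ref{Cor_A} and Theorem \ref{Thm_LIL} show that $M_T/A_T$ tends to $0$ under \eqref{C} and to $M_\infty/A_\infty$ otherwise. In the latter case $\varrho=0$ and $T/B_T\le A_T/T\to0$. The stated limits now follow from \eqref{err} and Lemma \ref{Lem_corr}.

Suppose that \eqref{C} fails. For every $a$ the process is then transient, and $\Omega_*$ has positive probability and coincides a.s.\ with $\bigcup_n\{\tau_n=\infty\}$. By \eqref{LR} with $h'=0$, the laws $\PP_{a,b}$ and $\PP_{a',b}$ of the whole path are equivalent on $\Omega_*$. So no estimator can converge in probability to $a$ under the first law and to $a'$ under the second. Finally, for $h>0$ with $a'=a+\sigma h\ge c$,
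\[
 1=\PP_{a',b}(\Omega_*)=\EE\bigl(\ee^{hM_\infty-h^2A_\infty/2};\,\Omega_*\bigr),
\]
which forces $\PP_*(M_\infty>0)>0$.
\end{proof}

On $\{\tau<\infty\}$ the limit behaviour of the MLE is that of $\tb_T$, so it remains to study it on $\Omega_*$. As random scaling we use the Cholesky factor of the observed information matrix:
\begin{equation}\label{S}
 \bS_T:=\frac1\sigma\begin{bmatrix}\sqrt{A_T-T^2/B_T}&0\\-T/\sqrt{B_T}&\sqrt{B_T}\end{bmatrix}
 \begin{bmatrix}\ha_T-a\\ \hb_T-b\end{bmatrix}
 =\begin{bmatrix}(1-\varrho_T^2)^{-1/2}\bigl(M_T/\sqrt{A_T}-\varrho_TN_T/\sqrt{B_T}\bigr)\\-N_T/\sqrt{B_T}\end{bmatrix}.
\end{equation}
When $\varrho=0$ and $\bS_T$ is tight, $\bS_T$ differs by $o_{\PP}(1)$ from each of
\begin{equation}\label{S0}
 \bigl(M_T/\sqrt{A_T},\,-N_T/\sqrt{B_T}\bigr)\qquad\text{and}\qquad\sigma^{-1}\bigl(\sqrt{A_T}\,(\ha_T-a),\,\sqrt{B_T}\,(\hb_T-b)\bigr).
\end{equation}

\section{Asymptotic behaviour of the MLE in the subcritical case}\label{Sub}

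In this section $b>0$, $a\ge c$ and \eqref{C} holds. If instead $a<c$ and \eqref{C} holds, then $\tau<\infty$ a.s.\ and Theorem \ref{Thm_b} applies. If \eqref{C} fails, Theorem \ref{Thm_sup} applies. Put
\begin{equation}\label{ell}
 w(t):=\exp\Bigl\{-\int_1^{\ee^t}\frac{\Phi(u)-cu}{\Psi(u)}\,\dd u\Bigr\},\qquad\ell(r):=\int_0^rw(t)\,\dd t.
\end{equation}
Then $\ee^{-G(\lambda)}=(b+c)w(\log\lambda)/(b+c\lambda)$ for $\lambda\ge1$. So $\ell$ is bounded exactly when $\int y^{-1}\pi(\dd y)=\int_0^\infty\ee^{-G(\lambda)}\dd\lambda$ is finite. This is always the case if $a>c$.

\begin{Thm}\label{Thm_sub}
The family $\bS_T$ is tight as $T\to\infty$, and
\[
 \bS_T\distr\cN_2(0,I_2)\qquad\text{if and only if $\ell$ is slowly varying at infinity.}
\]
If $\ell$ is bounded and \eqref{LOG} holds, then $\sqrt T(\ha_T-a)\distr\cN\bigl(0,\sigma^2/(\iota-b/\mu)\bigr)$. If moreover $\mu<\infty$, then
\[
 \sqrt T\begin{bmatrix}\ha_T-a\\ \hb_T-b\end{bmatrix}\distr\cN_2\biggl(0,\ \sigma^2\begin{bmatrix}\iota&-1\\-1&\mu/b\end{bmatrix}^{-1}\biggr).
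\]
\end{Thm}

For $\gamma\in[0,1]$ and $0<h<s$, let $\gamma_\pm:=\gamma(s\pm h)/(2s)$ and
\begin{equation}\label{kappa}
 \kappa^{(\gamma)}(h,s):=(s-h)(2s)^\gamma\,\frac{\Gamma(2-\gamma)\,\Gamma(1+\gamma_+)}{\Gamma(1+\gamma)\,\Gamma(1-\gamma_-)}.
\end{equation}
The proof below shows that there is a unique law of a pair $(\cM_\gamma,\cA_\gamma)\in\RR\times(0,\infty)$ with
\[
 \EE\exp\{h\cM_\gamma-s^2\cA_\gamma/2\}=\exp\{-\kappa^{(\gamma)}(h,s)\},\qquad0<h<s.
\]
Since $\kappa^{(0)}=s-h$, we have $\cM_0=1$ and $\cA_0=1/Z'^2$ in law, so $\cM_0/\sqrt{\cA_0}$ is half-normal. Since $\kappa^{(1)}=s^2-h^2$, we have $\cA_1=2$, and $\cM_1/\sqrt{\cA_1}$ is standard normal.

\begin{Thm}\label{Thm_bdry}
Suppose that $\ell$ is unbounded, so that $a=c$. Define $r_T>0$ by
\[
 r_T^2=(b+c)\,\ell(r_T)\,\EE\Lambda_T.
\]
Then $A_T/r_T^2$ is tight in $(0,\infty)$, and $r_T(\ha_T-a)$ is tight. If $\ell$ is regularly varying with index $1-\gamma\in[0,1]$, then
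\[
 \bS_T\distr\bigl(\cM_\gamma/\sqrt{\cA_\gamma},\,Z\bigr).
\]
If \eqref{LOG} holds as well, then
\[
 \Bigl(r_T(\ha_T-a),\ \sigma^{-1}\sqrt{B_T}\,(\hb_T-b)\Bigr)\distr\bigl(\sigma^2\cM_\gamma/\cA_\gamma,\,Z\bigr).
\]
\end{Thm}

As $\ell$ is concave, $r_T$ is well defined and increases continuously to infinity.

\begin{Ex}\label{Ex}
Let $a=c$ and assume \eqref{LOG}, so that $\EE\Lambda_T\sim\ee^{G(0)}T$.

(i) If $\int_0^1z\log(1/z)\,m(\dd z)<\infty$, then $w(\infty)>0$. Hence $\gamma=0$ and $r_T\sim\rho T$, where $\rho:=b\exp\{-\int_0^\infty\Phi_0/\Psi\}$. Thus $T(\ha_T-a)\distr\sigma^2Z'^2/\rho$. This covers all basic affine jump-diffusions with $a=c$. Formally setting $m=0$ gives $\rho=b$, in agreement with \cite{BK2}.

(ii) Let $m(\dd z)=c\gamma(z\log z)^{-2}\dd z$ on $(0,1/2)$, with $\gamma>0$. Then $\Phi_0(\lambda)\sim c\gamma\lambda/\log\lambda$, so $w$ is regularly varying with index $-\gamma$. For $\gamma\le1$, Theorem \ref{Thm_bdry} applies with this $\gamma$ and $r_T=T^{1/(1+\gamma)+o(1)}$. For $\gamma>1$, the function $\ell$ is bounded, and the MLE is asymptotically normal with rate $\sqrt T$ although $a=\sigma^2/2$.
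\end{Ex}

As a guide, $\log(1/Y)$ run with the clock $A$ resembles a Bessel process of dimension $1-\gamma$, and $(\cM_\gamma,\cA_\gamma)$ is related to the functionals studied by Bertoin \cite{Ber}. We do not use this picture. Instead we reduce the problem to a Sturm--Liouville equation, in the spirit of Kasahara \cite{Kas}.

In the next two lemmas $\ell$ is unbounded. Put
\[
 k(t):=-\frac{w'(t)}{w(t)}=\frac{\Phi_0(\ee^t)}{b+c\ee^t},\qquad\ell_r(u):=\frac{\ell(ru)}{\ell(r)}.
\]
By concavity, $u\wedge1\le\ell_r(u)\le u\vee1$.

\begin{Lem}\label{Lem_ODE}
For $r>0$ and $0<h<s$ there is a positive function $H$ on $[0,\infty)$ with
\begin{equation}\label{ODE}
 H''(u)=(rk(ru)+2h)H'(u)+(s^2-h^2)H(u),\qquad H(0)=1,\qquad0\le-H'\le(s-h)H.
\end{equation}
The number $\kappa_r(h,s):=-rH'(0)/\ell(r)$ has the following properties.
\begin{enumerate}
\item[(i)] $(s-h)(1-\ee^{-s-h})\le\kappa_r(h,s)\le s+2s^2$.
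\item[(ii)] If $\ell_r(2)\ge1+\vare$ and $0<h<h'\le s/2$, then $\kappa_r(h',s)\le\kappa_r(h,s)-\vare s^2\ee^{-6s}(h'-h)$.
\item[(iii)] If $\ell$ is regularly varying with index $1-\gamma$, then $\kappa_r(h,s)\to\kappa^{(\gamma)}(h,s)$ as $r\to\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\phi=-H'/H$ the equation reads $\phi'=\phi^2+(rk(ru)+2h)\phi-(s^2-h^2)$. Solved backwards, it leaves $[0,s-h]$ invariant. The solutions on $[0,n]$ with $\phi(n)=0$ increase with $n$, and their limit gives $H$. Multiplying \eqref{ODE} by $\ee^{-2hu}\ell_r'(u)$ and integrating, we get
\begin{equation}\label{IE}
 -\ee^{-2hu}\ell_r'(u)H'(u)=(s^2-h^2)\int_u^\infty\ee^{-2ht}H(t)\,\dd\ell_r(t).
\end{equation}
At $u=0$ the left side is $\kappa_r(h,s)$. Consider the quadratic form
\[
 \cQ_h(g):=\int_0^\infty\ee^{-2hu}\bigl(g'(u)^2+(s^2-h^2)g(u)^2\bigr)\,\dd\ell_r(u).
\]
For bounded Lipschitz $g$ with $g(0)=1$, integration by parts gives $\cQ_h(g)=\kappa_r(h,s)+\cQ_h(g-H)$. So $\kappa_r(h,s)=\cQ_h(H)$ is the minimum of $\cQ_h$ over such $g$.

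(i) For the lower bound use \eqref{IE}, $H(u)\ge\ee^{-(s-h)u}$ and $\ell_r(u)\ge u\wedge1$. For the upper bound take $g(u)=\ee^{-su}$ and use $\ell_r(u)\le1+u$.

(ii) With $H$ belonging to $h$, we have
\[
 \kappa_r(h',s)\le\cQ_{h'}(H)\le\kappa_r(h,s)-(s^2-h^2)\int_1^2(\ee^{-2hu}-\ee^{-2h'u})H(u)^2\,\dd\ell_r(u).
\]
The integrand is at least $2(h'-h)\ee^{-6s}$, and $s^2-h^2\ge3s^2/4$.

(iii) If $\gamma=1$, then $\dd\ell_r$ converges to the unit mass at zero, and \eqref{IE} gives $\kappa_r\to s^2-h^2$. Let $\gamma<1$. By the monotone density theorem, $\ell_r'(u)\to(1-\gamma)u^{-\gamma}$ locally uniformly on $(0,\infty)$. The functions $H$ are uniformly bounded and Lipschitz. Any locally uniform limit point $H_*$ satisfies \eqref{IE} with $u^{1-\gamma}$ in place of $\ell_r(u)$. Hence
\[
 H_*''=(\gamma/u+2h)H_*'+(s^2-h^2)H_*,\qquad H_*(0)=1,
\]
and along the subsequence $\kappa_r\to-(1-\gamma)\lim_{u\downarrow0}u^{-\gamma}H_*'(u)$.

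If $\gamma=0$, boundedness forces $H_*(u)=\ee^{-(s-h)u}$, and the limit is $s-h$. If $0<\gamma<1$, write $H_*(u)=\ee^{-(s-h)u}g(2su)$. Then $zg''-(\gamma+z)g'+\gamma_-g=0$, which is Kummer's equation. Boundedness of $H_*$ forces $g$ to be a multiple of Tricomi's function $U(-\gamma_-,-\gamma,z)$. By the connection formula \cite[13.2.42]{DLMF},
\[
 g(z)={}_1F_1(-\gamma_-;-\gamma;z)+\frac{\Gamma(-1-\gamma)\Gamma(1+\gamma_+)}{\Gamma(-\gamma_-)\Gamma(1+\gamma)}\,z^{1+\gamma}\,{}_1F_1(1+\gamma_+;2+\gamma;z).
\]
The terms of $H_*$ that are linear in $u$ cancel, so the limit equals
\[
 (1-\gamma)(2s)^{1+\gamma}\,\frac{\Gamma(-\gamma)\Gamma(1+\gamma_+)}{\Gamma(-\gamma_-)\Gamma(1+\gamma)}=\kappa^{(\gamma)}(h,s).\qedhere
\]
\end{proof}

Let $\zeta_T:=\alpha_T/(\pi(f)\EE\Lambda_T)$. This variable is $\cG_0$-measurable. By Lemma \ref{Lem_ratio} and Proposition \ref{Pro_L}(ii), it is asymptotic to $\Lambda_T/\EE\Lambda_T$. So it is tight in $(0,\infty)$, and it tends to $1$ under \eqref{LOG}. Put
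\[
 \bar M_T:=\sigma M_T/r_T,\qquad\bar A_T:=\sigma^2A_T/r_T^2,\qquad\bar N_T:=N_T/\sqrt{\beta_T}.
\]

\begin{Lem}\label{Lem_key}
The family $\bar M_T$ is tight, $\bar A_T$ is tight in $(0,\infty)$, and for $0<h<s$ and $\theta\in\RR$,
\begin{equation}\label{key}
 \EE\exp\{h\bar M_T-s^2\bar A_T/2+\ii\theta\bar N_T\}-\ee^{-\theta^2/2}\EE\exp\{-\zeta_T\kappa_{r_T}(h,s)\}\to0.
\end{equation}
The variables under the first expectation are uniformly integrable.
\end{Lem}

\begin{proof}
Write $r=r_T$ and $\kappa=\kappa_r(h,s)$, and let $T$ be so large that $\ee s/r\le1/4$. Constants do not depend on $T$.

\emph{Step 1: a test function.} Let $\tH(\lambda):=H(r^{-1}\log(\lambda\vee1))$ and
\[
 F(y):=y\int_0^\infty\ee^{-\lambda y}\tH(\lambda)\,\dd\lambda=1+\int_1^\infty\ee^{-\lambda y}\tH'(\lambda)\,\dd\lambda,\qquad
 E_1(y):=\int_y^\infty\frac{\ee^{-t}}t\,\dd t.
\]
Then $1-\ee^{-y}\le F(y)\le1$. From $0\le-\lambda\tH'\le(s/r)\tH$ we get $0\le yF'(y)\le(s/r)\min\{F(y),\ee^{-y}\}$. Therefore $\psi(y):=yF'(y)/F(y)$ satisfies $0\le\psi(y)\le(\ee s/r)\ee^{-y}$. With $D(y,z):=E_1(y)-E_1(y+z)$, it follows that
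\begin{equation}\label{Fb}
 0\le-\log F(y)\le\frac{\ee s}rE_1(y),\qquad0\le\delta(y,z):=\log\frac{F(y+z)}{F(y)}\le\frac{\ee s}rD(y,z).
\end{equation}
Since $a=c$, equation \eqref{ODE} says that, for $\lambda>1$,
\[
 (\Psi\tH')'-\Bigl(\Phi+\frac{2ch\lambda}r\Bigr)\tH'
 =\frac{c(s^2-h^2)}{r^2}\tH+\frac b{r^2\lambda}\bigl(2hH'+(s^2-h^2)H\bigr)\Bigl(\frac{\log\lambda}r\Bigr).
\]
Also $\Psi(1)\tH'(1+)=-\kappa/\EE\Lambda_T$, by the definition of $r_T$. Applying $\cL$ under the integral sign and integrating by parts in $\lambda$, we obtain
\begin{equation}\label{LF}
 \cL F(y)+\frac{2ch}rF'(y)-\frac{c(s^2-h^2)}{r^2}\frac{F(y)}y=-\frac{\kappa\ee^{-y}}{\EE\Lambda_T}+\frac{\epsilon(y)}{r^2},\qquad|\epsilon|\le C(E_1+f).
\end{equation}

\emph{Step 2: an exponential martingale.} Let
\[
 Q_t:=\sigma\int_0^t\Bigl(\frac hr+\psi(Y_u)\Bigr)\dd M_u,\qquad
 \cX_t:=\exp\Bigl\{\frac{h\sigma M_t}r-\frac{s^2\sigma^2A_t}{2r^2}\Bigr\}.
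\]
It\^o's formula for $\log F(Y)$, combined with \eqref{LF}, gives
\begin{equation}\label{EQ}
 \ee^{Q_t-\langle Q\rangle_t/2}=\cX_t\,\frac{F(Y_t)}{F(y_0)}\,\ee^{R_t},
\end{equation}
where
\begin{align*}
 R_t={}&\int_0^t\Bigl(\frac{\kappa\ee^{-Y_u}}{\EE\Lambda_T}-\frac{\epsilon(Y_u)}{r^2}\Bigr)\frac{\dd u}{F(Y_u)}
 +\int_0^t\!\!\int_0^\infty(\ee^\delta-1-\delta)(Y_u,z)\,m(\dd z)\,\dd u\\
 &-\int_0^t\!\!\int_0^\infty\delta(Y_{u-},z)\,\widetilde n(\dd u,\dd z).
\end{align*}

\emph{Step 3: the remainder.} Consider the non-increasing function
\[
 g(y):=(E_1(y)+f(y))\,\ee^{E_1(y)/4}+\int_0^\infty D(y,z)^2\,\ee^{D(y,z)/4}\,m(\dd z).
\]
We have $D(y,z)\le\min\{\ee^{-y}\log(1+z/y),E_1(y)\}$ and $E_1(y)\le\ee^{-y}\log(1+1/y)$. Hence $g\le Cf$ on $[1,\infty)$. The substitution $y=zt$ for $z\le1$ shows that $\int_0^1D^2\ee^{D/4}\dd y\le C(z\wedge1)$, so $\int_0^1g(y)\,\dd y<\infty$. By Lemma \ref{Lem_ratio}, $\pi(g)<\infty$ and $\int_0^Tg(Y_u)\,\dd u=O_{\PP}(\EE\Lambda_T)$.

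By \eqref{Fb} and \eqref{LF}, for $t\le T$ the first two terms of $R_t$ together differ from $\kappa\Lambda_t/\EE\Lambda_T$ by at most
\[
 C\Bigl(\frac1{r\EE\Lambda_T}+\frac1{r^2}\Bigr)\int_0^Tg(Y_u)\,\dd u=O_{\PP}\Bigl(\frac1r+\frac1{\ell(r)}\Bigr).
\]
The third term is an $(\cF_t)$-local martingale with predictable bracket at most $Cr^{-2}\int_0^Tg(Y_u)\,\dd u=O_{\PP}(1/\ell(r))$. As $\ell(r)\to\infty$, Lenglart's inequality gives
\begin{equation}\label{R}
 R_T=\kappa\zeta_T+o_{\PP}(1),\qquad\sup_{t\le T}R_t\le\kappa\zeta_T+o_{\PP}(1).
\end{equation}
Moreover, \eqref{LT} gives $\PP(Y_T\le y)\le\ee\,\EE\ee^{-Y_T/y}\le Cy$ for $T\ge1$. So $F(Y_T)/F(y_0)\stoch1$ by \eqref{Fb}.

\emph{Step 4: conclusion.} Let $\cE$ be the stochastic exponential of the continuous $(\cG_t)$-local martingale $Q+\ii\theta N/\sqrt{\beta_T}$, that is,
\[
 \cE_t=\ee^{Q_t-\langle Q\rangle_t/2}\exp\Bigl\{\frac{\ii\theta N_t}{\sqrt{\beta_T}}+\frac{\theta^2B_t}{2\beta_T}-\frac{\ii\theta\langle Q,N\rangle_t}{\sqrt{\beta_T}}\Bigr\},\qquad|\langle Q,N\rangle_t|\le\frac{Ct}r.
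\]
Let $T^*:=T\wedge\inf\{t:R_t>\kappa\zeta_T+1\text{ or }B_t>2\beta_T\}$. This is a $(\cG_t)$-stopping time, and $\PP(T^*=T)\to1$ by \eqref{R} and Proposition \ref{Pro_B}(i). By \eqref{EQ}, $\ee^{-\kappa\zeta_T}|\cE_t|\le C\cX_t$ for $t<T^*$, and by continuity also for $t=T^*$. The process $\cX^{s^2/h^2}$ is a positive local martingale starting from $1$. Hence the values of $\cX$ at bounded stopping times are uniformly integrable, uniformly in $T$. It follows that
\[
 \EE\bigl(\ee^{-\kappa\zeta_T}\cE_{T^*}\bigr)=\EE\ee^{-\kappa\zeta_T}.
\]
By \eqref{EQ}, \eqref{R} and uniform integrability, this yields \eqref{key}, provided that $\theta T/(r\sqrt{\beta_T})\stoch0$. In particular \eqref{key} holds for $\theta=0$.

Taking $\theta=0$ and $h=s/2$, the Cauchy--Schwarz inequality and Lemma \ref{Lem_ODE}(i) give
\[
 \bigl(\EE\ee^{-s^2\bar A_T/2}\bigr)^{1/2}\ge\EE\ee^{s\bar M_T/2-s^2\bar A_T/2}\ge\EE\ee^{-\zeta_T(s+2s^2)}+o(1).
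\]
Letting $s\downarrow0$, we see that $\bar A_T$ is tight, and hence so is $\bar M_T$. For a limit point $(\cM,\cA,\zeta)$ of $(\bar M_T,\bar A_T,\zeta_T)$, taking $h=1$ gives
\[
 \EE(\ee^{\cM};\,\cA=0)\le\EE\exp\{-\zeta(s-1)(1-\ee^{-s-1})\}\to0\qquad(s\to\infty),
\]
so $\cA>0$ a.s. Finally, $\varrho=0$ in Lemma \ref{Lem_corr}, because $\ell$ is unbounded. Thus $T/(r\sqrt{\beta_T})=O_{\PP}(\varrho_T)\stoch0$, and \eqref{key} holds for all $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_bdry}]
A Laplace transform that is finite on an open set determines the measure. So, by Lemma \ref{Lem_key}, every limit point of $(\bar M_T,\bar A_T,\bar N_T)$ has the form $(\cM,\cA,Z)$, with $\cA>0$ and $Z$ independent of $(\cM,\cA)$. As $\varrho=0$, the tightness assertions follow from \eqref{S} and \eqref{S0}.

Let $\ell$ be regularly varying with index $1-\gamma$, and pass to a subsequence along which also $\zeta_T\distr\zeta$. By Lemma \ref{Lem_ODE}(iii),
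\[
 \EE\ee^{h\cM-s^2\cA/2}=\EE\ee^{-\zeta\kappa^{(\gamma)}(h,s)}.
\]
Under \eqref{LOG} we have $\zeta=1$. Applied to the measures in Example \ref{Ex}, this proves the existence of $(\cM_\gamma,\cA_\gamma)$ for every $\gamma\in[0,1]$. It also gives the last assertion of the theorem. In general, $\kappa^{(\gamma)}$ is homogeneous of degree $1+\gamma$. So $(\cM,\cA)$ has the law of $(\zeta^{1/(1+\gamma)}\cM_\gamma,\zeta^{2/(1+\gamma)}\cA_\gamma)$ with an independent $\zeta$, and $\zeta$ cancels in $\cM/\sqrt\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_sub}]
Suppose first that $\ell$ is bounded. By Lemma \ref{Lem_ratio} and Proposition \ref{Pro_L}(ii), $A_T/\alpha_T$ tends to a positive constant. Also $B_T/\beta_T\to1$ and $\varrho_T\to\varrho$. Apply Lemma \ref{Lem_CLT} to the integrand $\bigl((\alpha_TY_t)^{-1/2},(Y_t/\beta_T)^{1/2}\bigr)$. It shows that $(M_T/\sqrt{A_T},N_T/\sqrt{B_T})$ is asymptotically centred normal, with unit variances and correlation $\varrho$. By \eqref{S}, $\bS_T\distr\cN_2(0,I_2)$. Under \eqref{LOG} we have $A_T/T\to\iota$ and $B_T/T\to\mu/b$, which gives the statements with deterministic scaling.

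Let $\ell$ be unbounded. Tightness, and normality for slowly varying $\ell$, are contained in the preceding proof. Suppose that $\ell$ is not slowly varying. As $\ell$ is monotone, there are $\vare>0$ and $T_n\to\infty$ with $\ell(2r_{T_n})\ge(1+\vare)\ell(r_{T_n})$. We may assume that $(\bar M_{T_n},\bar A_{T_n},\zeta_{T_n})\distr(\cM,\cA,\zeta)$. The function $\Theta(h,s):=\EE\ee^{h\cM-s^2\cA/2}$ is at most $1$ for $|h|\le s$ by Fatou's lemma, so it is smooth in $h\in(-s,s)$. By \eqref{key} and Lemma \ref{Lem_ODE}(i),(ii),
\[
 \Theta(h',s)-\Theta(h,s)\ge(h'-h)\,\vare s^2\ee^{-6s}\EE\bigl(\zeta\ee^{-\zeta(s+2s^2)}\bigr),\qquad0<h<h'\le s/2.
\]
Hence $\EE(\cM\ee^{-s^2\cA/2})=\partial_h\Theta(0,s)>0$ for every $s>0$. Now $\int_0^\infty\ee^{-s^2\cA/2}\dd s=C\cA^{-1/2}$. So, by Fubini's theorem, if $\cM/\sqrt\cA$ is integrable, then its mean is strictly positive. This limit point of the first coordinate of $\bS_T$ is therefore not standard normal.
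\end{proof}

\section{Asymptotic behaviour of the MLE in the critical case}\label{Crit}

Let $b=0$. If $\mu\le c$, then $\tau<\infty$ a.s., so $\ha_T=a$ and $\hb_T=\tb_T$ eventually, and \cite[Theorem 6.3]{BBKP} applies. If \eqref{C} fails, Theorem \ref{Thm_sup} applies. The remaining case is the following. Recall that $\PP_*=\PP$ when $a\ge c$.

\begin{Thm}\label{Thm_crit}
Let $b=0$ and $\mu>c$, and assume \eqref{C}. The following convergences hold under $\PP_*$.
\begin{enumerate}
\item[(i)] If $\mu<\infty$, let $\dd\cY_t=\mu\,\dd t+\sigma\sqrt{\cY_t}\,\dd\mathcal W_t$ with $\cY_0=0$ and a Wiener process $\mathcal W$. Then
\[
 \Bigl(\sqrt{\log T}\,(\ha_T-a),\ T\hb_T\Bigr)\distr\biggl(\sigma\sqrt{\mu-c}\,Z,\ \frac{\mu-\cY_1}{\int_0^1\cY_t\,\dd t}\biggr),\qquad
 \bS_T\distr\biggl(Z,\ \frac{\mu-\cY_1}{\sigma(\int_0^1\cY_t\,\dd t)^{1/2}}\biggr).
\]
\item[(ii)] If $\mu=\infty$, then $\bS_T\distr\cN_2(0,I_2)$.
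\end{enumerate}
\end{Thm}

\begin{proof}
For $\vare>0$ let $M_T^\vare:=\int_0^T(Y_t\vee\vare)^{-1/2}\dd W_t$. Since $Y_t\to\infty$ and $L_\infty=\infty$, we have $\langle M^\vare\rangle_T\sim L_T$ a.s. On $\{\inf_tY_t>\vare\}$ we have $M^\vare=M$ and $\langle M^\vare\rangle=A$, and these events increase to $\Omega_*$ as $\vare\downarrow0$. Also $\varrho=0$. By \eqref{S} and \eqref{S0}, it suffices to prove the corresponding stable convergence with $M^\vare$ in place of $M$.

(ii) Apply Lemma \ref{Lem_CLT} to the integrand $\bigl((\alpha_T(Y_t\vee\vare))^{-1/2},(Y_t/\beta_T)^{1/2}\bigr)$. By Propositions \ref{Pro_B}(ii) and \ref{Pro_L}(ii), both brackets tend to $1$. The cross bracket is at most $T/\sqrt{\alpha_T\beta_T}\to0$.

(i) Let $T':=T/\log T$. By Proposition \ref{Pro_L}(iii) and Lemma \ref{Lem_CLT},
\[
 M_{T'}^\vare/\sqrt{\log T}\distr Z/\sqrt{\mu-c}\quad\text{stably},\qquad(M_T^\vare-M_{T'}^\vare)/\sqrt{\log T}\stoch0.
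\]
By \cite[Theorem 6.1]{BBKP}, $(Y_T/T,B_T/T^2)\distr(\cY_1,\int_0^1\cY_t\,\dd t)$ for every starting point, including zero. Given $\cF_{T'}$, the branching property represents $(Y_{T'+t})_{t\ge0}$ as the sum of a copy of $Y$ started from zero and an independent non-negative process with constant mean $Y_{T'}$. We have $\EE Y_{T'}=o(T)$ and $\EE B_{T'}=o(T^2)$. So the conditional law of $(Y_T/T,B_T/T^2)$ given $\cF_{T'}$ converges in probability to the same limit.

Since $M_{T'}^\vare$ is $\cF_{T'}$-measurable, we obtain joint convergence with independent limits, under the law conditioned on any event of $\bigcup_t\cF_t$ of positive probability. By approximation the same holds for events of $\cF_\infty$. It remains to note that $\sigma N_T/T=Y_T/T-\mu+o(1)$ a.s.
\end{proof}

\section{Asymptotic behaviour of the MLE in the supercritical case}\label{Sup}

Condition \eqref{C} always fails for $b<0$. The next theorem also covers the subcritical and critical processes whose jumps are heavy enough for \eqref{C} to fail.

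\begin{Thm}\label{Thm_sup}
Suppose that \eqref{C} fails. Then, under $\PP_*$,
\[
 \Bigl(\ha_T-a,\ \sigma^{-1}\sqrt{B_T}\,(\hb_T-b)\Bigr)\distr\bigl(\sigma M_\infty/A_\infty,\ Z\bigr).
\]
If $b<0$ and \eqref{LOG} holds, then, with $V=\lim_{t\to\infty}\ee^{bt}Y_t\in(0,\infty)$,
\[
 \Bigl(\ha_T-a,\ \ee^{-bT/2}(\hb_T-b)\Bigr)\distr\bigl(\sigma M_\infty/A_\infty,\ \sigma Z(-V/b)^{-1/2}\bigr).
\]
\end{Thm}

\begin{proof}
The first coordinate converges a.s.\ on $\Omega_*$ by Theorem \ref{Thm_cons}. By \eqref{err},
\[
 \sigma^{-1}\sqrt{B_T}\,(\hb_T-b)=\frac{\varrho_TM_T/\sqrt{A_T}-N_T/\sqrt{B_T}}{1-\varrho_T^2}.
\]
On $\Omega_*$ we have $\varrho_T\to0$, and $M_T/\sqrt{A_T}$ converges. The case $b=0$, $\mu<\infty$ is excluded, so $-N_T/\sqrt{B_T}\distr Z$ stably by Theorem \ref{Thm_b}. This proves the first assertion. The second follows from Proposition \ref{Pro_B}(iii).
\end{proof}

\appendix
\section{Limit theorems for continuous local martingales}

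The first statement follows from the Dambis--Dubins--Schwarz theorem and the law of the iterated logarithm, see \cite[Chapters II and V]{RY}.

\begin{Thm}\label{Thm_LIL}
Let $U$ be a continuous local martingale on a stochastic interval $[0,\eta)$ with $U_0=0$. Almost surely on $\{\langle U\rangle_{\eta-}<\infty\}$, $U_t$ has a finite limit as $t\uparrow\eta$. Almost surely on the complement,
\[
 \sup_{s\le t}|U_s|\le2\sqrt{\langle U\rangle_t\log\log\langle U\rangle_t}
\]
for $t$ close enough to $\eta$. In particular, $U_t/\langle U\rangle_t\to0$ there.
\end{Thm}

The second statement is a form of the stable central limit theorem, compare van Zanten \cite{Zan}. We include the proof because our normalizations are random.

\begin{Lem}\label{Lem_CLT}
For each $T$ let $(\xi_t^T)_{t\le T}$ be an $\RR^d$-valued $(\cG_t)$-progressive process. Suppose that $\int_0^t\|\xi_s^T\|^2\dd s\stoch0$ for each fixed $t$, and that $\int_0^T\xi_s^T(\xi_s^T)^\top\dd s\stoch\Sigma$ for a finite random matrix $\Sigma$. Then $\int_0^T\xi_s^T\,\dd W_s$ converges stably to $\Sigma^{1/2}\boldsymbol Z$, where $\boldsymbol Z$ is standard normal in $\RR^d$ and independent of $\cG_\infty$.
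\end{Lem}

\begin{proof}
Fix $\theta\in\RR^d$ and $n\ge1$. Let $U^T$ be $\int_0^\cdot\theta^\top\xi_s^T\,\dd W_s$, stopped when its bracket reaches $n$. The martingale $\cE^T:=\exp\{\ii U^T+\langle U^T\rangle/2\}$ is bounded by $\ee^{n/2}$, and $\cE_t^T\stoch1$ for fixed $t$. Hence $\EE(\chi\cE_T^T)\to\EE\chi$ for bounded $\cG_t$-measurable $\chi$, and by approximation for all bounded $\cG_\infty$-measurable $\chi$. Replace $\chi$ by $\chi\ee^{-\theta^\top\Sigma\theta/2}\mathbf 1_{\{\theta^\top\Sigma\theta<n\}}$ and let $n\to\infty$. This gives
\[
 \EE\Bigl(\chi\exp\Bigl\{\ii\int_0^T\theta^\top\xi_s^T\,\dd W_s\Bigr\}\Bigr)\to\EE\bigl(\chi\ee^{-\theta^\top\Sigma\theta/2}\bigr).\qedhere
\]
\end{proof}

\end{document}
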